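# Exact Minimax Rates for Robust Density Estimation under Besov IPMs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax risk of estimating a compactly supported Besov density under a Besov integral probability metric (IPM) when a proportion $\epsilon$ of the data are arbitrary outliers. The result covers every positive smoothness and all values of the other Besov indices, including classes of unbounded densities. The earlier bounds of Uppal, Singh and Póczos required enough smoothness for the density to be bounded, ignored logarithmic factors, and in part of the dense regime differed by a power of $\epsilon$. We close this gap and show that linear estimators cannot close it. Throughout their parameter range, a single $O(n\log n)$-time estimator, given only $\epsilon$, attains the exact rate for all classes and losses at once. In that range we also characterize when one can adapt to $\epsilon$ and the smoothness together.

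## 1 Introduction

A few outliers can ruin a density estimate, and the damage depends on how error is measured. Besov IPMs form a scale of losses, from $L^p$-type norms to weak Wasserstein-type metrics, on which this dependence can be studied systematically.

Uppal, Singh and Póczos [19] posed this problem in Huber's contamination model, for a density in $B^{\sigma_g}_{p_g,q_g}$ on $\mathbb R^D$ and the IPM generated by $B^{\sigma_d}_{p_d,q_d}$. Assuming $\sigma_g>D/p_g$, they found the rate up to logarithmic factors when $p_d'\ge p_g$ or $\sigma_d\ge D/p_d$. In the remaining case they placed the cost of contamination between

$$
\epsilon^{\frac{\sigma_g+\sigma_d+D/p_d'-D/p_g}{\sigma_g+D-D/p_g}}
\qquad\text{and}\qquad
\epsilon^{\frac{\sigma_g+\sigma_d}{\sigma_g+D/p_d}},\tag{1}
$$

and conjectured that the upper bound could be improved.

We show that the left side of (1) is the true cost. We also remove the hypothesis $\sigma_g>D/p_g$ and determine every logarithmic factor, in both $n$ and $\epsilon$. The right side of (1) is the best that linear estimators can do. Finally, we study what an estimator must know about $\epsilon$ and the class in order to be optimal.

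### 1.1 Paper Organization

Section 2 states the problem and Section 3 reviews earlier work. Section 4 presents the estimators, the rates and examples. The proofs are in the Appendix.

## 2 Formal Problem Statement

We observe $X_1,\dots,X_n$, IID from $(1-\epsilon)f+\epsilon g$, where $f\in\mathcal F_g$, $0\le\epsilon\le1/2$, and $g$ is any compactly supported density. The loss and the minimax risk are

$$
d(f,f')=\sup_{\phi\in\mathcal F_d}\Big|\int\phi\,(f-f')\Big|,
\qquad
\mathcal R(n,\epsilon)=\inf_{\hat f}\sup_{f,g}\mathbb E\,d(\hat f,f).
$$

We write $\mathcal R_L$ when the infimum is over linear estimators, those of the form $\sum_mT_m(X_m)$.

The data arise from a clean sample from $f$ by replacing a fraction $\hat\epsilon$ of the points, with $n\hat\epsilon\sim\mathrm{Bin}(n,\epsilon)$. All our upper bounds also hold if an adversary inspects the clean sample and replaces any fraction $\hat\epsilon\le\epsilon$.

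### 2.1 Set up and Notation

Let $\sigma_g>0$, $\sigma_d\ge0$ and $p_g,q_g,p_d,q_d\in[1,\infty]$. Primes on these indices denote Hölder conjugates. Put

$$
p=p_g,\quad q=q_g,\quad r=p_d',\quad u=q_d',\quad \sigma=\frac{\sigma_g}D,\quad\tau=\frac{\sigma_d}D,
$$

$$
a=\sigma+1-\frac1p,\qquad b=1-\frac1r-\tau .
$$

Thus $a>1$ means $\sigma_g>D/p_g$, and $b>0$ means $\sigma_d<D/p_d$.

Fix a compactly supported orthonormal wavelet basis of integer regularity $R>\max(\sigma_g,\sigma_d)$, and count the father wavelets in level $0$. Let $N_j=2^{jD}$. Write the basis elements of level $j$ as $N_j^{1/2}\chi_\lambda$, so that $\chi_\lambda$ has the form $\psi(2^j\cdot-m)$.

Let $\Lambda_j$ index the level-$j$ elements whose support meets $[0,1]^D$, and let $M_j=|\Lambda_j|$. Then $N_j\le M_j\lesssim N_j$. There is a constant $K$ such that, at each level, $\sum_\lambda|\chi_\lambda|\le K$ and at most $K$ supports overlap.

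Set $\mu_\lambda(f)=\int\chi_\lambda f$. For an array $x=(x_j)_{j\ge0}$ with $x_j\in\mathbb R^{\Lambda_j}$, define

$$
\|x\|_{\mathsf G}=\big\|(N_j^{a}\|x_j\|_p)_j\big\|_q,
\qquad
\|x\|_{\mathsf D}=\big\|(N_j^{b}\|x_j\|_r)_j\big\|_u .
$$

The class $\mathcal F_g$ consists of the densities supported in $[0,1]^D$ whose Besov norm $\|\mu(f)\|_{\mathsf G}$ is at most $L$. To exclude degenerate classes, we fix a $C^\infty$ density $f_\circ$ supported in the cube and assume $L>\|\mu(f_\circ)\|_{\mathsf G}$.

The class $\mathcal F_d$ consists of the finite wavelet sums in the unit ball of $B^{\sigma_d}_{p_d,q_d}$. By duality,

$$d(f,f')=\|\mu(f)-\mu(f')\|_{\mathsf D}.$$

Coefficients of an estimator outside $\bigcup_j\Lambda_j$ can only increase its loss, so we take them to be zero.

For a vector $x$, let $x^*(k)$ be its $k$-th largest absolute entry and let $S_k(x)=\sum_{l\le k}x^*(l)$. We write $\ell=\log n$ and assume that $n$ exceeds a constant. Constants may depend on the classes and the basis, but not on $n$, $\epsilon$, $f$ or $g$.

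## 3 Related Work

### 3.1 Nonparametric Density Estimation under Besov IPM Losses

For clean data and $a>1$, Uppal et al. [18] found the rates up to logarithmic factors, extending Donoho et al. [8]. For $a>1$ and exponents below $1/2$, the logarithmic factors in our clean rate are familiar from the theory of wavelet shrinkage under Besov norms [6, 9].

Unbounded Besov densities were studied in one dimension by Birgé [1] under $L^2$ loss and by Sart [15] under $L^1$ loss. Goldenshluger and Lepski [11] give lower bounds under $L^p$ loss. It is known from [1, 11] that unboundedness can slow the rate. We are not aware of earlier exact rates under general Besov IPMs for $a\le1$, even with clean data.

### 3.2 Nonparametric Density Estimation with Huber Contamination

The closest work is [19], whose single-spike lower bound we refine. Chen et al. [4, 5] treat total variation loss and give a general lower bound through a modulus of continuity.

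Liu and Gao [13] treat pointwise loss. Zhang and Ren [21] treat $L^p$ loss when smoothness is measured in the same $L^p$ norm. Both use kernel estimators, and both show that joint adaptation to $\epsilon$ and smoothness can fail. Our impossibility proof follows the idea of [13].

Liu and Neykov [14] obtain a contamination term $\sqrt\epsilon$ under $L^2$ loss for bounded star-shaped classes; this is not sharp for Hölder balls. In regression, Zhao and Wan [22] improve the $L^2$ rate of a robust kernel estimator by a projection step.

## 4 Minimax Rates

**Estimators.** Let $Y_\lambda=n^{-1}\sum_m\chi_\lambda(X_m)$. Outliers move each level $Y_j$ by $O(\hat\epsilon)$ in $\ell^1$. Both of our estimators exploit this joint constraint on the coefficients.

The first is a minimum distance estimator, in the tradition of [10, 20]. Let $\mathcal B=\{x:\|x\|_{\mathsf G}\le2L\}$ and

$$
\Gamma(y)=\sup\{\|x\|_{\mathsf D}:x\in\mathcal B,\ |x_\lambda|\le|y_\lambda|\text{ for all }\lambda\}.
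$$

The estimator $\hat f_{\rm MD}$ minimizes $\Gamma(Y-\mu(f'))$ over a finite $1/n$-net of $(\mathcal F_g,d)$. It is a density and does not use $\epsilon$.

The second is a shrinkage estimator. Call $v:\{0,\dots,M\}\to[0,\infty)$ a *budget* if it is concave and nondecreasing with $v(0)=0$. Given $y\in\mathbb R^M$, let $G$ be the least concave nondecreasing majorant of $k\mapsto S_k(y)-v(k)$. Define $T_vy$ by replacing the $k$-th largest modulus of $y$ by $G(k)-G(k-1)$, keeping signs. This is the proximal map of the sorted $\ell^1$ norm, as in SLOPE [2].

Put $h_j(k)=k\log(eM_j/k)$ and $\hat w_\lambda=n^{-1}\sum_m|\chi_\lambda(X_m)|$. For a tuning value $\bar\epsilon\ge0$, use the budgets

$$
v_j(k)=C_0\left(\sqrt{\frac{S_k(\hat w_j)h_j(k)}n}+\frac{h_j(k)}n+\bar\epsilon\right),\qquad k\ge1,
$$

where $C_0$ depends only on the basis. The estimator $\hat f_{\bar\epsilon}$ has coefficients $\hat\mu_j=T_{v_j}Y_j$ if $N_j\le n$, and $\hat\mu_j=0$ otherwise. Computing it takes $O(n\log n)$ operations and wavelet evaluations.

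### 4.1 Unstructured Contamination

Define

$$
\alpha=\frac{\sigma+\tau}{2\sigma+1},\qquad
\beta=\frac{a-b}{\max(a,2a-1)},\qquad
\gamma=\min\Big(\frac12,\alpha,\beta\Big),
$$

$$
\kappa=\begin{cases}1,&a>1,\\2-1/q,&a=1,\\0,&a<1,\end{cases}
\qquad
\eta=\begin{cases}p/r,&a\ge1,\\[2pt]\dfrac{\sigma+1/r}{\sigma+1/p},&a<1.\end{cases}
$$

The clean rate $\rho_n$ is $n^{-\gamma}$ times the factor in the following table.

| Case | Factor |
|---|---|
| $\frac12<\min(\alpha,\beta)$, or $\alpha<\min(\frac12,\beta)$ | $1$ |
| $\alpha=\frac12<\beta$ | $\ell^{1/u}$ |
| $\beta<\min(\frac12,\alpha)$, or $\alpha=\beta<\frac12$ and $p=\infty$ | $\ell^{\kappa\beta}$ |
| $\alpha=\beta<\frac12$ and $p<\infty$ | $\ell^{\kappa\beta+(1/u-\eta/q)_+}$ |
| $\beta=\frac12<\alpha$ and $\min(u,q)<\infty$ | $\ell^{(1/u-1/(2q))_+}$ |
| $\beta=\frac12<\alpha$ and $u=q=\infty$ | $\sqrt{\log\ell}$ |
| $\alpha=\beta=\frac12$ | $\ell^{\kappa/2+1/u+(1/r-1/(2q))_+}$ |

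The cost of contamination is

$$
\omega(\epsilon)=\begin{cases}\epsilon,&b<0,\\ \epsilon\,\log^{1/u}(e/\epsilon),&b=0,\\ \epsilon^{1-b/a},&b>0.\end{cases}
$$

The last expression is the left side of (1).

**Theorem 1 (Minimax Rate).** *If $b<a$, then uniformly in $\epsilon\in[0,1/2]$,*

$$\mathcal R(n,\epsilon)\asymp\rho_n+\omega(\epsilon),$$

*and $\hat f_{\rm MD}$ attains this rate. If $b\ge a$, then $\mathcal R(n,\epsilon)\gtrsim1$, even for $\epsilon=0$.*

For clean data, linear estimators are optimal in the dense regime $p_d'<p_g$. Contamination changes this.

**Theorem 2 (Linear Estimators).** *If $b>0$, then*

$$\mathcal R_L(n,\epsilon)\gtrsim\epsilon^{\frac{\sigma_g+\sigma_d}{\sigma_g+D/p_d}}.$$

*When $p_d'<p_g$, this exceeds $\omega(\epsilon)$ by a power of $1/\epsilon$.*

### 4.2 Adaptivity

The estimators of [19] for unstructured contamination use both $\epsilon$ and the class. By Theorem 1, knowing the class is enough. When $\sigma_g\ge D/p_g$, knowing $\epsilon$ is also enough.

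**Theorem 3 (Unknown Class and Loss).** *The estimator $\hat f_\epsilon$ has risk $\lesssim\rho_n+\omega(\epsilon)$ for every class and loss with $a\ge1$ and $b<a$.*

**Theorem 4 (Unknown Class and Contamination).** *Fix the loss and finitely many classes $\mathcal F^m$, each with $a\ge1$ and $a>b$. Denote their rates by $\rho^m_n+\omega^m(\epsilon)$, and let $\bar\omega=\max_m\omega^m$. Consider estimators that use neither $m$ nor $\epsilon$.*

1. *One such estimator has risk $\lesssim\rho_n^m+\bar\omega(\epsilon)$ on every $\mathcal F^m$.*
2. *If the risk of such an estimator tends to zero on every class when $\epsilon=0$, then under contamination its maximal risk on each class has $\liminf_{n\to\infty}\gtrsim\bar\omega(\epsilon)$.*

*Hence joint adaptation at the minimax rate is possible if and only if $\sigma_d\ge D/p_d$ or all the classes have the same value of $\sigma_g-D/p_g$.*

### 4.3 Examples

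For $\sigma_d=0$, the $L^r$ norm lies between the losses with $u=\infty$ and $u=1$. So for Hölder–Zygmund densities ($p=q=\infty$) and $1<r<\infty$, the minimax $L^r$ risk is

$$
\asymp n^{-\frac{\sigma_g}{2\sigma_g+D}}+\epsilon^{\frac{\sigma_g+D/r}{\sigma_g+D}}.
$$

For $D=\sigma_g=1$ and $r=2$, the cost of contamination is $\epsilon^{3/4}$, compared with $\epsilon^{2/3}$ in (1). The clean rate therefore survives order $n^{5/9}$ outliers, whereas linear estimators tolerate at most order $n^{1/2}$.

For $a<1$ and $\beta<\min(1/2,\alpha)$, the rate is $(\epsilon+1/n)^{1-b/a}$. In this regime sampling error costs as much as a single outlier.

## 5 Conclusion

Theorem 1 gives the order of the minimax risk for every Besov class of positive smoothness and every Besov IPM. In the range left open by [19], the optimal dependence on $\epsilon$ requires a nonlinear estimator. For $\sigma_g<D/p_g$, our optimal estimator uses the class and a search over a net; we do not claim a fast or class-adaptive estimator there.

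## A Set up

Assume $b<a$ unless stated otherwise, and put $\nu=\min(a-b,\sigma+\tau)>0$. Since $\|x_j\|_r\le M_j^{(1/r-1/p)_+}\|x_j\|_p$,

$$
N_j^b\|x_j\|_r\lesssim N_j^{-\nu}\qquad(x\in\mathcal B).\tag{2}
$$

In particular, $\mathcal F_g$ has finite nets and $\Gamma$ is continuous under coordinatewise convergence. So $\hat f_{\rm MD}$ is well defined and measurable.

For a pair $0\le i\le j$, we abbreviate $N=N_j$ and $k=N_j/N_i$. With $\zeta=(1-a)_+/2-1/r$, define

$$
A_{ji}=n^{-1/2}N^{b-\min(a,1)/2}k^{-\zeta},\qquad
B_{ji}=N^{b-a}k^{1/r-1/p},\qquad t_{ji}=A_{ji}/B_{ji}.
$$

Up to logarithms, $A$ is the loss caused by sampling noise on $k$ coefficients of level $j$, and $B$ is the largest loss that the class permits on them.

Regard $(j,i)$ as real variables. The set $\{t\le1\}$ is a triangle with vertices

$$O=(0,0),\qquad V_d=(J_d,0),\qquad V_s=(J_s,J_s),$$

where $N_{J_d}=n^{1/(2\sigma+1)}$ and $N_{J_s}=n^{1/\max(a,2a-1)}$. We have $J_d\le J_s$, with equality exactly when $p=\infty$.

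The values of $A$ at these vertices are $n^{-1/2}$, $n^{-\alpha}$ and $n^{-\beta}$. Let $F$ be the convex hull of the vertices where $A=n^{-\gamma}$. The cases of Theorem 1 correspond to the possible faces $F$.

**Lemma 5.** *For a constant $\delta>0$,*

$$\min(A_{ji},B_{ji})\le n^{-\gamma}2^{-\delta\operatorname{dist}((j,i),F)}.\tag{3}$$

*Moreover:*

*(a) If $F\supseteq OV_s$, then $A=n^{-1/2}k^{-\zeta}$ and $\zeta\ge0$, with $\zeta=0$ exactly when $F$ is the whole triangle. For $a\ge1$ this forces $r=\infty$ and $\zeta=0$.*

*(b) If $F=V_dV_s$, then either $p=r=\infty$, or $p<r<\infty$ and*

$$A=n^{-\gamma}t^{1-\theta},\qquad B=n^{-\gamma}t^{-\theta},\qquad\theta=\frac{1/p-1/r}{1/p-(1-a)_+/2}\in(0,1).$$

*In the latter case $\eta=1-\theta$ if $a\ge1$, and $\eta=1-\theta/2$ if $a<1$.*

*Proof.* On the two boundary rays of the cone $0\le i\le j$, $B$ equals $N^{b-a}$ and $N^{-\sigma-\tau}$. So $B$ strictly decreases along every ray from $O$, and the maximizers of $\min(A,B)$ lie in the triangle. There the minimum is $A$, whose logarithm is affine. The set of maximizers is therefore $F$.

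After dividing its argument and its value by $\ell$, the function $\log\min(A,B)$ is concave, piecewise affine and independent of $n$. By Hoffman's bound [12], such a function on a polyhedron decreases at least linearly with the distance from its set of maximizers. This gives (3).

In (a), $A(O)=A(V_s)$ makes the exponent of $N$ in $A$ vanish. Comparing with $A(V_d)$ gives the rest.

In (b), $A$ increases and $B$ decreases with $N$ at fixed $k$, and each takes equal values at $V_d$ and $V_s$. If $p=\infty$, these vertices have the same $N$, so $1/r-1/p=0$. Otherwise $J_d<J_s$, so the exponent of $k$ is positive in $A$ and negative in $B$. Hence $\theta\in(0,1)$. The product $A^\theta B^{1-\theta}$ does not depend on $k$ and equals $n^{-\gamma}$ at both vertices, so it is constant. $\square$

**Lemma 6 (Shrinkage).** *Each entry of $T_vy$ lies between $0$ and the corresponding entry of $y$, and $S_k(y-T_vy)\le v(k)$ for all $k$. If $v'$ is a budget and $S_k(y)\le v(k)+v'(k)$ for all $k$, then $S_k(T_vy)\le v'(k)$ for all $k$.*

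*Proof.* Put $U(k)=S_k(y)-v(k)$, $g_k=G(k)-G(k-1)$ and $d_k=y^*(k)-g_k$. We have $G(0)=0$, and the $g_k$ are nonnegative and nonincreasing. So $S_k(T_vy)=G(k)$, and the last claim follows from the minimality of $G$.

If $g_k=g_{k+1}$, then $d_k\ge d_{k+1}$. If $g_k>g_{k+1}$, minimality gives $G(k)=U(k)$, and hence

$$d_k\ge v(k)-v(k-1)\ge v(k+1)-v(k)\ge d_{k+1}.$$

Similarly, either $g_M=0$ or $G(M)=U(M)$, and in both cases $d_M\ge0$. Thus the $d_k$ are nonnegative and nonincreasing, and $S_k(y-T_vy)=S_k(y)-G(k)\le v(k)$. $\square$

We also use frequency envelopes [16]. Fix a sufficiently small constant $\delta_0>0$. The *envelope* of a nonnegative sequence $c$ is $\bar c_i=\sum_lc_l2^{-\delta_0|i-l|}$, for $i\in\mathbb Z$. It dominates $c$, satisfies $\|\bar c\|_q\lesssim\|c\|_q$, and varies slowly: $\bar c_i\le2^{\delta_0|i-l|}\bar c_l$.

Finally, if $\|c\|_q\lesssim1$ and $0<\vartheta\le1$, Hölder's inequality gives

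$$\big\|(c_j^\vartheta)_{0\le j\le J_s}\big\|_u\lesssim\ell^{(1/u-\vartheta/q)_+},\tag{4}$$

and likewise with $r$ in place of $u$.

## B Upper Bounds

Let $P$ have density $f$, and let $P_n$ be the empirical measure of the clean sample. Then

$$Y=\mu(f)+\xi+z,\qquad \xi_\lambda=(P_n-P)\chi_\lambda,\qquad\|z_j\|_1\le2K\hat\epsilon .$$

The functional $\Gamma$ is subadditive. Indeed, if $|x|\le|y|+|y'|$ coordinatewise, then $x=x'+x''$ with $|x'|\le\min(|x|,|y|)$ and $|x''|\le\min(|x|,|y'|)$. Also $\Gamma\le\|\cdot\|_{\mathsf D}$, with equality on $\mathcal B$. Comparing $\hat f_{\rm MD}$ with a net point closest to $f$ gives

$$
d(\hat f_{\rm MD},f)\le2\Gamma(Y-\mu(f))+\frac1n\le2\Gamma(\xi)+2\Gamma(z)+\frac1n.\tag{5}
$$

We prove $\mathbb E\Gamma(z)\lesssim\omega(\epsilon)$ in B.1 and $\mathbb E\Gamma(\xi)\lesssim\rho_n$ in B.2–B.4. Together these give the upper bound in Theorem 1.

### B.1 Contamination Error

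**Lemma 7.** *If $x\in\mathcal B$ and $\sup_j\|x_j\|_1\lesssim\epsilon\le1$, then $\|x\|_{\mathsf D}\lesssim\omega(\epsilon)$.*

*Proof.* For $b\le0$, take the $\ell^u$ norm of the bound $N_j^b\|x_j\|_r\lesssim\min(\epsilon N_j^b,N_j^{-\nu})$.

For $b>0$ we have $r>1$. Let $\vartheta=1$ if $r\ge p$, and $\vartheta=(1-1/r)/(1-1/p)$ otherwise. Then $\|x_j\|_r\le\|x_j\|_1^{1-\vartheta}\|x_j\|_p^\vartheta$, so

$$N_j^b\|x_j\|_r\lesssim\epsilon N_j^b\min\{1,(\epsilon N_j^a)^{-\vartheta}\}.$$

The number $a\vartheta-b$ equals $a-b$ in the first case and $\vartheta\sigma+\tau$ in the second, so it is positive. The bound therefore decays geometrically on both sides of $N_j^a=1/\epsilon$, where it equals $\epsilon^{1-b/a}$. $\square$

Since $\omega$ is concave and increasing on $[0,1]$, we get $\mathbb E\Gamma(z)\lesssim\mathbb E\,\omega(\hat\epsilon)\le\omega(\epsilon)$.

### B.2 Sampling Noise

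Let $w_\lambda=P(\operatorname{supp}\chi_\lambda)$ and $c_l^f=N_l^a\|\mu_l(f)\|_p$. Let $s$ be the envelope of $(c_l^f+\mathbf 1\{l=\lfloor J_s\rfloor\})_l$. Then $\|s\|_q\lesssim1$ and $s_i\gtrsim2^{-\delta_0|i-J_s|}$. Put

$$H_i=(i+1)^{\kappa-1}\quad(a\ge1),\qquad H_i=s_iN_i^{1-a}\quad(a<1).$$

**Lemma 8.** *For $0\le i\le j$, we have $S_k(w_j)\lesssim kH_i/N$.*

*Proof.* By bounded overlap, it suffices to show $P(U)\lesssim H_i/N_i$ for sets $U$ of volume $O(1/N_i)$.

The level-$l$ part $f_l$ of the expansion of $f$ satisfies $\|f_l\|_\infty\lesssim c_l^fN_l^{1-a}$ and $\|f_l\|_p\lesssim c_l^fN_l^{-\sigma}$. Use the first bound for $l\le i$. For $l>i$, use the second with Hölder's inequality. This gives

$$N_iP(U)\lesssim\sum_{l\le i}c_l^fN_l^{1-a}+N_i^{1-a}\sum_{l>i}c_l^f(N_i/N_l)^\sigma .$$

The right side is $O(1)$ if $a>1$, $O((i+1)^{1-1/q})$ if $a=1$, and $O(s_iN_i^{1-a})$ if $a<1$. $\square$

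For $S\subseteq\Lambda_j$, write $\phi_S=\sum_{\lambda\in S}|\chi_\lambda|$.

**Lemma 9.** *(a) Let $j\ge0$ and $x\ge1$. With probability at least $1-(eM_j)^{-4x}$, for all nonempty $S\subseteq\Lambda_j$ and all $\phi$ equal to $\phi_S$ or to a signed sum $\sum_{\lambda\in S}\pm\chi_\lambda$,*

$$|(P_n-P)\phi|\le C\left(\sqrt{\frac{x\,h_j(|S|)\,P\phi_S}n}+\frac{x\,h_j(|S|)}n\right),$$

*where $C$ depends only on the basis.*

*(b) If $a<1$, there are variables $E_{ji}\ge0$ with $\Pr(E_{ji}>x)\le e^{-x}$ such that, with $Z_{ji}=1+E_{ji}/k$,*

$$\xi_j^*(k)\lesssim\sqrt{\frac{Z_{ji}H_i}{Nn}}+\frac{Z_{ji}}n .$$

*Proof.* (a) Each $\phi$ satisfies $|\phi|\le K$ and $P\phi^2\le KP\phi_S$. There are at most $e^{3h_j(m)}$ such functions with $|S|=m$, and $h_j(m)\ge\log(eM_j)$. Apply Bernstein's inequality at deviation level $10xh_j(m)$ and take a union bound.

(b) Fix an integer $m>2/(1-a)$. With $C_m=K(m+1)$, we claim that

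$$\mathbb E(|\xi_\lambda|-C_m/n)_+^{2m}\lesssim(w_\lambda/n)^m.\tag{6}$$

For $nw_\lambda\ge1$, this follows from Rosenthal's inequality. For $nw_\lambda<1$, let $I$ count the clean points in $\operatorname{supp}\chi_\lambda$. Then $n|\xi_\lambda|\le K(I+1)$ and $\Pr(I=l)\le(nw_\lambda)^l/l!$. So $\mathbb E(I-m)_+^{2m}\lesssim(nw_\lambda)^m$, which proves (6).

Lemma 8 and the slow variation of $s$ give $w_j^*(l)\lesssim(H_i/N)(k/l)^{(1-a)/2}$ for $l>k$. Hence $\sum_{l>k}w_j^*(l)^m\lesssim k(H_i/N)^m$. Let $S$ index the $k$ largest $w_\lambda$. By Hölder's inequality,

$$S_k(\xi_j)\le\sum_{\lambda\in S}|\xi_\lambda|+\frac{C_mk}n+k^{1-\frac1{2m}}\Big(\sum_{\lambda\notin S}(|\xi_\lambda|-C_m/n)_+^{2m}\Big)^{\frac1{2m}}.$$

The first sum has expectation $\lesssim\sqrt{kS_k(w_j)/n}$. With (6), we obtain

$$\mathbb ES_k(\xi_j)\lesssim k\big(\sqrt{H_i/(Nn)}+1/n\big).$$

We now use Talagrand's inequality [3]. If $U$ is the maximum of $|(P_n-P)\phi|$ over a finite class with $|\phi|\le K$ and $P\phi^2\le V$, then

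$$\Pr\big\{U>2\mathbb EU+\sqrt{2Vx/n}+CKx/n\big\}\le e^{-x}.$$

Apply this to $U=S_k(\xi_j)$, with $V\asymp kH_i/N$. Let $E_{ji}$ be the least $x\ge0$ for which $U$ is at most the displayed threshold. The claim follows from $\xi_j^*(k)\le S_k(\xi_j)/k$. $\square$

For $x\in\mathcal B$, put $c_j=N^a\|x_j\|_p$ and $y_{ji}=N^bk^{1/r}x_j^*(k)$. Group the entries of $x_j$ geometrically by rank, and use (2) for $j>J_s$, noting that $N_{J_s}^{-\nu}\le n^{-\gamma}$. This gives

$$y_{ji}\le c_jB_{ji},\qquad\|x\|_{\mathsf D}\lesssim n^{-\gamma}+\|y\|_{u,r}.\tag{7}$$

Here $\|\cdot\|_{u,r}$ is the $\ell^r$ norm over $i\le j$, followed by the $\ell^u$ norm over $j\le J_s$. Let $A'_{ji}=N^bk^{1/r}/n$. Direct substitution gives

$$A'B\le A^2\quad(a\ge1),\qquad A'B=A^2k^{-\sigma}\quad(a<1).\tag{8}$$

### B.3 The Case $a\ge1$

**Lemma 10.** *Let $a\ge1$, $Z\ge1$ and $x\in\mathcal B$. Suppose that for all $i\le j\le J_s$,*

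$$x_j^*(k)\lesssim Z\left(\sqrt{\frac{(i+1)^\kappa}{Nn}}+\frac{i+1}n\right).$$

*Then $\|x\|_{\mathsf D}\lesssim Z\rho_n$.*

*Proof.* By (8), $\min((i+1)A',B)\le\sqrt{i+1}\,A$. Since $\kappa\ge1$, it follows that

$$y_{ji}\lesssim Z\min\{(i+1)^{\kappa/2}A_{ji},\,c_jB_{ji}\}.$$

We bound $\|y\|_{u,r}/Z$.

Suppose first that $V_s\notin F$. Then $\operatorname{dist}((j,i),F)\ge i$, so the decay in (3) absorbs the power of $i+1$. We obtain $n^{-\gamma}$ if $F$ is a vertex, and $n^{-1/2}\ell^{1/u}$ if $F=OV_d$.

Now suppose that $V_s\in F$. Since $i+1\lesssim\ell$, we can drop the factor $(i+1)^{\kappa/2}$ by replacing $n$ with $n'=n/\ell^\kappa$ in $A$ and $t$. Lemma 5 leaves three cases.

- If $F=\{V_s\}$, summing (3) gives $(n')^{-\gamma}$.
- If $r=\infty$, only the terms $i=j$ matter. When $O\notin F$, their bounds decay geometrically on both sides of $V_s$, which gives $(n')^{-\gamma}$. When $O\in F$, we get $(n')^{-1/2}\ell^{1/u}$.
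- If $F=V_dV_s$ and $p<r<\infty$, then $t_{ji}$ is geometric in $i$. So $\sum_i\min(t_{ji}^{1-\theta},c_jt_{ji}^{-\theta})\lesssim c_j^\eta$, and (4) gives $(n')^{-\gamma}\ell^{(1/u-\eta/q)_+}$.

In each case the bound is $\rho_n$. $\square$

Let $Z$ be the least integer $x\ge1$ for which the bounds of Lemma 9(a) hold at every level. Then $\mathbb EZ\lesssim1$. Since $h_j(k)\asymp k(i+1)$, Lemma 8 shows that every array in $\mathcal B$ dominated by $|\xi|$ satisfies the hypothesis of Lemma 10. Hence $\mathbb E\Gamma(\xi)\lesssim\rho_n$.

### B.4 The Case $a<1$

Here $A'/B=(N_i/N_{J_s})^ak^{\sigma+1}$. With $\vartheta=\sigma/(2\sigma+2)$, (8) gives

$$\min(A',B)\le Ak^{-\sigma/2}\min(A'/B,B/A')^{\vartheta}\le A\,2^{-\vartheta aD|i-J_s|}\lesssim\sqrt{s_i}\,A .$$

Also $\min(Z_{ji}A',B)\le\sqrt{Z_{ji}}\,A$. So by Lemma 9(b), every $x\in\mathcal B$ with $|x|\le|\xi|$ satisfies

$$y_{ji}\lesssim\Big(1+\frac{E_{ji}}k\Big)m_{ji},\quad\text{where }m_{ji}=\min(\sqrt{s_i}A_{ji},c_jB_{ji}),\tag{9}$$

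and also

$$y_{ji}\lesssim\Big(1+\sqrt{E_{ji}/k}\Big)A_{ji}.\tag{10}$$

All the bounds below are uniform in such $x$.

**Case 1: $F$ does not contain $OV_s$.** Then $F$ is a vertex, or an edge meeting the diagonal $i=j$ only at a vertex $V$. In the latter case, $\operatorname{dist}((j,i),F)+j-i\gtrsim\operatorname{dist}((j,i),V)$. In both cases (3) gives

$$\mathbb E\sum_{j,i}\frac{E_{ji}}k\min(A_{ji},B_{ji})\lesssim n^{-\gamma}.$$

It remains to bound $\|m\|_{u,r}$. If $F$ is a vertex or $OV_d$, (3) gives $\rho_n$ directly.

Let $F=V_dV_s$, and put $\tilde c=s+\bar c$. We have

$$t_{ji}=n^{-1/2}N_j^{\sigma+1/2}N_i^{-(\sigma+1/p)/2}.$$

Choose $i(j)\in\mathbb Z$ with $t_{j,i(j)}\asymp\tilde c_j^{1/2}$. Bound $m_{ji}$ by $\tilde c_jB$ for $i\le i(j)$, and by $\tilde c_i^{1/2}A$ for $i>i(j)$. Lemma 5(b) and slow variation give

$$n^\gamma\sum_im_{ji}\lesssim\tilde c_j^{\,1-\theta/2}+\tilde c_{i(j)}^{\,1/2}\,\tilde c_j^{\,(1-\theta)/2}\lesssim(\tilde c_j+\tilde c_{i(j)})^\eta .$$

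Since $N_j^{\sigma+1/2}\tilde c_j^{-1/2}$ grows geometrically, the map $j\mapsto i(j)$ takes each value a bounded number of times. So $(\tilde c_j+\tilde c_{i(j)})_j$ has bounded $\ell^q$ norm, and (4) gives $\rho_n$.

**Case 2: $F\supseteq OV_s$.** Now $A=n^{-1/2}k^{-\zeta}$ with $\zeta\ge0$. The $\ell^r$ norm of $(\sqrt{s_i}\,k^{-\zeta})_{i\le j}$ is $\lesssim\sqrt{s_j}$ if $\zeta>0$, and $\lesssim\ell^{(1/r-1/(2q))_+}$ if $\zeta=0$. Taking the $\ell^u$ norm over $j$ gives $\|m\|_{u,r}\lesssim\rho_n$.

The random part of (9), summed over $i$, is $\lesssim n^{-1/2}\sqrt{s_j}\,G_j$, where $G_j=\sum_iE_{ji}k^{-1/2}$. Each moment of $G_j$ is bounded uniformly in $j$. If $u_0=\min(u,2q)$ is finite, then

$$\mathbb E\big\|(\sqrt{s_j}\,G_j)_{j\le J_s}\big\|_u\le\Big(\sum_{j\le J_s}s_j^{u_0/2}\,\mathbb EG_j^{u_0}\Big)^{1/u_0}\lesssim\ell^{(1/u-1/(2q))_+}\le\sqrt n\,\rho_n .$$

If $u=q=\infty$, use (10) instead. We have $\|A\|_{\infty,r}\lesssim\rho_n$. The random part is $\lesssim n^{-1/2}\max_{j,i}\sqrt{E_{ji}}$. This maximum is over $O(\ell^2)$ pairs, so the expectation is $\lesssim\sqrt{(\log\ell)/n}$. This equals $\rho_n$ if $\zeta>0$. If $\zeta=0$, then $r<\infty$, and it is $\lesssim n^{-1/2}\ell^{1/r}=\rho_n$.

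By (7), $\mathbb E\Gamma(\xi)\lesssim\rho_n$ in both cases. $\square$

### B.5 Adaptivity

As in [7], we show that shrinkage keeps the estimate inside the unknown Besov ball. In this section $k$ ranges over all of $1,\dots,M_j$, and we write $\mu=\mu(f)$ and $h=h_j(k)$. For a number $c\ge0$, $T_c$ denotes shrinkage with the budget equal to $c$ for all $k\ge1$.

**Proof of Theorem 3.** Let $\mathcal G_j$ be the event that the bounds of Lemma 9(a) hold with $x=1$ and that $\hat\epsilon\le2\epsilon+Ch_j(1)/n$. For a large constant $C$, Bernstein's inequality gives $\Pr(\mathcal G_j^c)\lesssim N_j^{-4}$.

On $\mathcal G_j$, each of $P\phi_S$ and $P_n\phi_S$ is at most twice the other plus $O(h_j(|S|)/n)$. Moreover, $P_n\phi_S$ differs from $\sum_{\lambda\in S}\hat w_\lambda$ by at most $K\hat\epsilon$. Using $\sqrt{\epsilon h/n}\le\epsilon+h/n$, we obtain on $\mathcal G_j$

$$S_k(Y_j-\mu_j)\le C_0\Big(\sqrt{S_k(\hat w_j)h/n}+h/n+\epsilon\Big)\lesssim v_j^0(k)+\epsilon,\tag{11}$$

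where $v_j^0(k)=\sqrt{S_k(w_j)h/n}+h/n$. The first inequality fixes $C_0$. Both $v_j$ and $v_j^0$ are budgets, because a geometric mean of nonnegative concave functions is concave.

Take $\bar\epsilon=\epsilon$ and $N_j\le n$. On $\mathcal G_j$ we have $S_k(Y_j)\le v_j(k)+S_k(\mu_j)$, so Lemma 6 gives $S_k(\hat\mu_j)\le S_k(\mu_j)$ for all $k$. By weak majorization, $\|\hat\mu_j\|_p\le\|\mu_j\|_p$. Therefore $x_j=\hat\mu_j-\mu_j$ satisfies

$$\|x_j\|_p\le2\|\mu_j\|_p,\qquad S_k(x_j)\le Cv_j^0(k)+C\epsilon.\tag{12}$$

Set $x_j'=T_{C\epsilon}x_j$ and $x_j''=x_j-x_j'$. By Lemma 6, both are dominated by $|x_j|$, and

$$S_k(x_j')\le Cv_j^0(k),\qquad\|x_j''\|_1\le C\epsilon .$$

On levels with $N_j\le n$ where $\mathcal G_j$ fails, set both to zero. For $N_j>n$, set $x_j'=-\mu_j$ and $x_j''=0$. Then $x',x''\in\mathcal B$. Since $N_{J_s}\le n$, Lemmas 8 and 10 give $\|x'\|_{\mathsf D}\lesssim\rho_n$. Lemma 7 gives $\|x''\|_{\mathsf D}\lesssim\omega(\epsilon)$.

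For the failed levels, use

$$\|\hat\mu_j-\mu_j\|_1\le v_j(M_j)+\|\xi_j\|_1+2K\hat\epsilon .$$

The right side has root mean square $\lesssim\sqrt{N_j/n}+\epsilon$. By Cauchy–Schwarz and $b\le1$, the expected contribution of these levels is

$$\lesssim\sum_jN_j^{b-2}\big(\sqrt{N_j/n}+\epsilon\big)\lesssim n^{-1/2}+\epsilon.\qquad\square$$

**Proof of Theorem 4, part 1.** Take $\bar\epsilon=0$. On $\mathcal G_j$, (11) and Lemma 6 give $S_k(\hat\mu_j)\le S_k(\mu_j)+C_0\epsilon$. So $\tilde\mu_j=T_{C_0\epsilon}\hat\mu_j$ satisfies $S_k(\tilde\mu_j)\le S_k(\mu_j)$ and $\|\tilde\mu_j-\hat\mu_j\|_1\le C_0\epsilon$.

Thus (12) holds for $\tilde\mu_j-\mu_j$. For $f\in\mathcal F^m$, the preceding argument gives a decomposition

$$\hat\mu-\mu=x^{(1)}+x^{(2)},\qquad\mathbb E\|x^{(1)}\|_{\mathsf D}\lesssim\rho_n^m+\epsilon,\qquad\sup_j\|x^{(2)}_j\|_1\lesssim\epsilon .$$

Let $\bar\Gamma$ be the sum of the functionals $\Gamma$ of all the classes. Any $f,f'$ in their union satisfy $d(f,f')\le2\bar\Gamma(\mu(f)-\mu(f'))$. To see this, split the coordinates according to which of $|\mu_\lambda(f)|$ and $|\mu_\lambda(f')|$ is larger.

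Now minimize $\bar\Gamma(\hat\mu-\mu(f'))$ over the union of the nets. As in (5), the error is $\lesssim\bar\Gamma(x^{(1)})+\bar\Gamma(x^{(2)})+1/n$. By Lemma 7, its expectation is $\lesssim\rho_n^m+\bar\omega(\epsilon)$. $\square$

## C Lower Bounds

Choose a point $x_0$ whose coordinates are rational with odd denominators, such that $f_\circ(x_0)>0$ and some $\chi_\lambda$ of positive level is nonzero at $x_0$. The sequence $2^jx_0$ is periodic modulo $\mathbb Z^D$. Hence, for all $j$ in an arithmetic progression, some $\lambda\in\Lambda_j$ has $|\chi_\lambda(x_0)|=c_1$, for a fixed $c_1>0$.

Let $\varphi$ be a $C^\infty$ density with $\varphi(0)>0$, supported in a ball about $0$ so small that $f_\circ\gtrsim1$ on its translate by $x_0$. Choose $c_2>0$ with $\varphi>0$ on $[0,c_2]^D$, and put

$$\varphi_i=N_i\,\varphi(2^i(\cdot-x_0)),\qquad Q_i=x_0+2^{-i}[c_2/2,c_2)^D .$$

The cubes $Q_i$ are disjoint, and $\varphi_l\gtrsim N_l$ on $Q_i$ for $l\le i$.

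For $j\le i$, we have $\|\mu_j(\varphi_i)\|_p\le K$. For $j>i$, there are $O(N_j/N_i)$ nonzero coefficients, each $O(2^{-(j-i)R}N_i/N_j)$ by the vanishing moments. Since $R>\sigma_g$, the quantity $N_j^a\|\mu_j(N_i^{-a}\varphi_i)\|_p$ decays geometrically in $|j-i|$.

Let $s$ now be any finitely supported nonnegative sequence with $\|s\|_q\lesssim1$. For a small constant $c_0$, define

$$f_0=(1-m_0)f_\circ+c_0\sum_ls_lN_l^{-a}\varphi_l,\qquad m_0=c_0\sum_ls_lN_l^{-a}.\tag{13}$$

By Young's convolution inequality, $f_0$ is a density whose Besov norm is at most a constant $L'<L$. It satisfies

$$f_0\gtrsim1+\sum_{l\le i}s_lN_l^{1-a}\quad\text{on }Q_i.\tag{14}$$

### C.1 Unstructured Contamination

For $j$ in the progression with $C\le j\le i-C$, continuity of the wavelets gives $|\mu_\lambda(\varphi_i)|\ge c_1/2$, while $|\mu_\lambda(f_\circ)|\le c_1/4$. So there is a constant $i_0\ge1$ such that

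$$d(\varphi_i,f_\circ)\gtrsim\|(N_j^b)_{j\le i}\|_u\qquad(i\ge i_0).\tag{15}$$

Given $\epsilon>0$, take the least $i\ge i_0$ with $m_0=c_0N_i^{-a}\le\epsilon$, so that $m_0\asymp\epsilon$. Let $f_\epsilon=(1-m_0)f_\circ+m_0\varphi_i$. By (13) and (15), $f_\epsilon\in\mathcal F_g$ and $d(f_\epsilon,f_\circ)\gtrsim\omega(\epsilon)$.

The density $f_\epsilon$ is an $\epsilon$-contamination both of $f_\circ$ and of itself. When the data are drawn from it, every estimator satisfies

$$\mathbb E\,d(\hat f,f_\epsilon)+\mathbb E\,d(\hat f,f_\circ)\gtrsim\omega(\epsilon).\tag{16}$$

This proves $\mathcal R(n,\epsilon)\gtrsim\omega(\epsilon)$.

If $b\ge a$, the same densities remain at loss distance $\gtrsim1$ from $f_\circ$ as $i\to\infty$, while their total variation distance from $f_\circ$ tends to zero. Le Cam's two-point bound gives $\mathcal R(n,0)\gtrsim1$.

**Proof of Theorem 4, part 2.** Construct $f_\epsilon$ in a class attaining $\bar\omega$. The first term of (16) is a clean risk, so it tends to zero. The second is a contaminated risk at $f_\circ$, which belongs to every class. This proves part 2.

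For the final claim of the theorem, note that the functions $\omega^m$ are of the same order as $\epsilon\to0$ exactly when $b\le0$ or the exponents $a$ agree. $\square$

### C.2 Sampling Error

Taking $g=f$ shows that $\mathcal R(n,\epsilon)\ge\mathcal R(n,0)$. It remains to prove $\mathcal R(n,0)\gtrsim\rho_n$.

Let $\Lambda_{ji}$ index the level-$j$ wavelets supported in $Q_i$. For a constant $j_0\ge1$, we have $|\Lambda_{ji}|\asymp N_j/N_i$ whenever $j\ge i+j_0$.

**Lemma 11.** *Take $f_0$ as in (13), and any numbers $H_i>0$ with $f_0\gtrsim H_i$ on $Q_i$. For some pairs with $i+j_0\le j\le J_s$, choose $k_{ji}$ disjoint blocks of size $M\ge1$ in $\Lambda_{ji}$, and put*

$$\Delta_{ji}=\sqrt{\frac{H_i\log(2M)}{N_jn}}.$$

*Suppose that, with norms and sums taken over the chosen pairs,*

$$\big\|(N_j^ak_{ji}^{1/p}\Delta_{ji})\big\|_{q,p}\lesssim1,\qquad\sum_jN_j\Delta_{ji}\lesssim H_i\ \text{ for each }i.\tag{17}$$

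*Then $\mathcal R(n,0)\gtrsim\|(N_j^bk_{ji}^{1/r}\Delta_{ji})\|_{u,r}$.*

*Proof.* Independently in each block, choose an index $\lambda$ and a sign uniformly, and add $\pm c\Delta_{ji}N_j\chi_\lambda$ to $f_0$. For small $c$, (17) ensures that every resulting $f$ lies in $\mathcal F_g$ and satisfies $f\ge f_0/2$.

If $f$ and $f'$ differ in one block, the Kullback–Leibler divergence between their $n$-fold products is at most

$$n\int\frac{(f-f')^2}{f'}\lesssim\frac{c^2n\Delta_{ji}^2N_j}{H_i}=c^2\log(2M).$$

Condition on the other blocks and take $c$ small. By Fano's inequality for $M\ge2$, or Pinsker's for $M=1$ [17], every test misidentifies the choice in this block with probability at least $1/4$.

If all coefficient errors in the block are below $c\Delta_{ji}/2$, the choice can be read off the estimator. So the largest error in the block has expectation at least $c\Delta_{ji}/8$. The loss dominates a weighted mixed norm of these largest errors, and Jensen's inequality finishes the proof. $\square$

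**Dense perturbations.** Take $s=0$, $i=0$, $H_0=1$ and $M=1$, and use all of $\Lambda_{j0}$ for $j_0\le j\le J_d$. The terms in (17) are of order $t_{j0}$ and $\sqrt{N_j/n}$. Both are geometric and at most $1$, so (17) holds. Hence

$$\mathcal R(n,0)\gtrsim\|(A_{j0})_{j_0\le j\le J_d}\|_u .$$

This is always $\gtrsim n^{-1/2}+n^{-\alpha}$, and it is $\gtrsim n^{-1/2}\ell^{1/u}$ if $\alpha=1/2$. This settles all cases with $V_s\notin F$. From now on assume $V_s\in F$.

**The case $a\ge1$.** Compute $A$, $t$ and $J_s$ with $n'=n/\ell^\kappa$ in place of $n$, and regard $A$ and $t$ as functions of $(N,k)$.

Use the single value $i=\lfloor J_s/10\rfloor$, with $M=N_i$ and $s_l=\ell^{-1/q}$ for $l\le i$. By (14), we may take $H_i=\ell^{\kappa-1}$, so $\Delta_{ji}\asymp(N_jn')^{-1/2}$.

For $J_s/2\le j\le J_s$, any $1\le k_{ji}\le N_{J_s}^{1/4}$ is available. The second condition in (17) holds because $N_{J_s}\le n'$. The terms in the first condition are $\asymp t(N_j,k_{ji})$, and those in the conclusion of the lemma are $\asymp A(N_j,k_{ji})$.

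- Take $k_{ji}=1$ on all these levels. Then $t$ is geometric and at most $1$. We obtain $(n')^{-\beta}$, and also $(n')^{-1/2}\ell^{1/u}$ when $\beta=1/2$.
- If $F=V_dV_s$ and $p<\infty$, use instead the levels $(1-2\delta_1)J_s\le j\le(1-\delta_1)J_s$, and choose $k_{ji}$ so that $t\asymp\ell^{-1/q}$. These values are available if the constant $\delta_1$ is small. By Lemma 5(b), we obtain $(n')^{-\gamma}\ell^{1/u-\eta/q}$.

The larger of the applicable bounds is $\rho_n$.

**The case $a<1$.** Take $M=1$, $k_{ji}=|\Lambda_{ji}|$ and $H_i=s_iN_i^{1-a}$. Then

$$N^ak_{ji}^{1/p}\Delta_{ji}\asymp\sqrt{s_i}\,t_{ji},\qquad
N^bk_{ji}^{1/r}\Delta_{ji}\asymp\sqrt{s_i}\,A_{ji},\qquad
\frac{N\Delta_{ji}}{H_i}=\frac{t_{ji}\,k^{-\sigma}}{\sqrt{s_i}} .$$

So the second condition in (17) holds whenever $t_{ji}\lesssim\sqrt{s_i}$ on the chosen pairs. We use four choices.

- Take the single pair $j=\lfloor J_s\rfloor$, $i=j-j_0$, with $s_i=1$ and all other $s_l=0$. Then $t\asymp1$, and we obtain $n^{-\beta}$.

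- If $F=V_dV_s$, let $s_l=\ell^{-1/q}$ for $l\le J_s$. For each $j$ in the middle third of $[J_d,J_s]$, choose one $i$ with $t_{ji}\asymp\ell^{-1/(2q)}$. These pairs lie within $O(\log\ell)$ of $F$, so $0\le i\le j-j_0$. Condition (17) holds, and Lemma 5(b) gives $n^{-\gamma}\ell^{1/u-\eta/q}$.

- If $F\supseteq OV_s$, take the same $s$ and all pairs with $i+j_0\le j\le J_d/2$. On these pairs $t\le n^{-1/4}$, so (17) holds. By Lemma 5(a), we obtain $n^{-1/2}\ell^{1/u-1/(2q)}$ if $\zeta>0$, and $n^{-1/2}\ell^{1/u+1/r-1/(2q)}$ if $\zeta=0$.

- If $F=OV_s$ and $u=q=\infty$, keep this $s$. Form a single block containing one wavelet from each $\Lambda_{i+j_0,i}$ with $i+j_0\le J_d/2$. Its size is $M\asymp\ell$. Give each wavelet the amplitude $\Delta_{ji}$ for this $M$. Since $t\sqrt{\log\ell}\to0$, the testing argument of Lemma 11 applies unchanged. With probability at least $1/4$, some coefficient has error at least $c\Delta_{ji}/2$. The risk is therefore $\gtrsim\min N_j^b\Delta_{ji}\asymp\sqrt{(\log\ell)/n}$.

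Together with the dense bound, these give $\rho_n$ in every case. This completes the proof of Theorem 1. $\square$

### C.3 Linear Estimators

**Proof of Theorem 2.** Let a linear estimator have finite maximal risk $\mathcal E$. There are functions $\Theta_\lambda$ such that $\mathbb E\hat\mu_\lambda=\int\Theta_\lambda\,((1-\epsilon)f+\epsilon g)$.

Fix $j\ge j_0$, and let $\Delta=cN_j^{-\sigma-1}$ with $c$ small. For every choice of signs $\varsigma_\lambda$, the density

$$f_\varsigma=f_\circ+\Delta N_j\sum_{\lambda\in\Lambda_{j0}}\varsigma_\lambda\chi_\lambda$$

lies in $\mathcal F_g$. Take $g=f_\circ$. Multiply the bias of $\hat\mu_\lambda$ at $f_\varsigma$ by $\varsigma_\lambda$, and average over the signs. The result is $\Delta(d_\lambda-1)$, where $d_\lambda=(1-\epsilon)N_j\int\Theta_\lambda\chi_\lambda$. By Jensen's inequality,

$$\mathcal E\ge N_j^b\,\Delta\,\big\|(1-d_\lambda)_{\lambda\in\Lambda_{j0}}\big\|_r .$$

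If every $d_\lambda\le1/2$, this gives $\mathcal E\gtrsim N_j^{-\sigma-\tau}$.

Otherwise, choose $\lambda$ with $d_\lambda>1/2$. The positive and negative parts of $\chi_\lambda$ have equal mass $\asymp1/N_j$; normalize them to densities $g_+$ and $g_-$. Then $\int\Theta_\lambda(g_+-g_-)\gtrsim1$. With $f=f_\circ$, the means of $\hat\mu_\lambda$ under these two contaminations differ by $\gtrsim\epsilon$. So $\mathcal E\gtrsim\epsilon N_j^b$.

In either case $\mathcal E\gtrsim\min(N_j^{-\sigma-\tau},\epsilon N_j^b)$. Choose $j$ with $N_j^{\sigma+\tau+b}\asymp1/\epsilon$. Since $\sigma+\tau+b=\sigma+1/p_d$, the theorem follows. $\square$
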